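\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\spe}{\mathrm{sp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

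\begin{document}
\title{Trace fields of rigid local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In 1992 Simpson conjectured that a rigid local system on a smooth complex projective variety occurs in the cohomology of a family of algebraic varieties \cite{Si1}. The conjecture is open, but several of its arithmetic consequences are known for \emph{cohomologically} rigid local systems. Esnault and Groechenig proved that these are integral \cite{EG1}, and that the corresponding flat connections give rise to $F$-isocrystals \cite{EG2}.

Another consequence concerns fields of definition. Suppose that a local system $L$ on $X$ is cut out of the cohomology of a family over a field $k$ by a projector with coefficients in a number field $F$. Then the traces of the monodromy of $L$ lie in $F$. So do the traces of Frobenius on the reduction of $L$ modulo $p$, for all large $p$, and the flat connection attached to $L$ is defined over $kF$. For a cohomologically rigid local system, the monodromy traces and the Frobenius traces modulo a given $p$ are known to generate number fields. But the reasons are unrelated, and the second field depends a priori on $p$.

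Krishnamoorthy and Lam \cite{KL} raised the problem of bounding it. A \emph{spreading} of an $\ell$-adic local system $L$ is an extension of $L$ to a lisse sheaf $\cL$ on a model $\cX\to S$ of $X$, with $S$ of finite type over $\Z$. We call it \emph{bounded} if a single number field contains the coefficients of the characteristic polynomials of Frobenius at all closed points of $\cX$. The problem is whether every cohomologically rigid $L$ has a bounded spreading. They proved this when $L$ has totally degenerate unipotent monodromy around a component of the boundary. Without a hypothesis on the boundary, they reduced boundedness to boundedness at one point of $X$.

Here we compare the three fields. We show that, when all cohomologically rigid local systems of a given type are taken together, the Frobenius field and the de Rham field are \emph{determined} by the monodromy field. We then apply this to the boundedness problem.

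The statement is easiest when there is only one Galois orbit. Let $X$ be smooth and projective, and let $\rho:\pi_1(X)\to \mathrm{SL}_r(\Qb)$ be irreducible with $H^1(X,\End^0\rho)=0$. Suppose that every representation with these properties is a Galois conjugate of $\rho$. Let $F$ be the field generated by the traces of $\rho$. The reduction of $\rho$ at a closed point $s$ of $S$ is well defined up to a constant twist. We let $F_s$ be the smallest field that contains the Frobenius polynomials of one of these twists.

\begin{theorem}\label{thmA}
For a suitable model $\cX\to S$ and every closed point $s$ of $S$, the fields $F_s$ and $F$ have the same Dedekind zeta function. In particular $F_s\simeq F$ if $F$ is Galois over $\Q$, or of degree at most $6$.
\end{theorem}

Now let $X$ be any smooth connected quasi-projective complex variety, and fix integers $r,N\geq1$. Let $\cB$ be the finite set of irreducible cohomologically rigid $\Qb$-local systems of rank $r$ whose determinant, and whose local monodromy eigenvalues, have order dividing $N$. Let
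\[
E=E(X,r,N)
\]
be the number field generated by the traces of all members of $\cB$. For a closed point $s$ of $S$, let $\cC_s$ be the set of compatible systems with the same properties on the fiber at $s$, taken up to constant twist.\footnote{The precise definitions are in sections \ref{sec:rigid} and \ref{sec:systems}.} The group $G_\Q$ acts on $\cB$ through the traces of monodromy, and on $\cC_s$ through the traces of Frobenius.

\begin{theorem}\label{thmB}
Let $s$ be a closed point of $S$, of residue characteristic $p$. Then $\cB$ and $\cC_s$ are isomorphic as $G_{\Q_\ell}$-sets for every prime $\ell\neq p$. Consequently they have the same permutation character, and the splitting field of $\cC_s$ is equal to $E$, for every $s$.
\end{theorem}

In particular, every reduction of a member of $\cB$ has a constant twist whose Frobenius polynomials lie in $E[T]$. To obtain a bounded spreading, one must make the twisting constants the values of a single character of $\pi_1(S)$. For $L\in\cB$, let $d(L)$ be the greatest common divisor of the following integers:
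\begin{enumerate}
\item the number of scalar matrices in the Zariski closure of the monodromy group;
\item the numbers of Jordan blocks, of each size and eigenvalue, of the local monodromy around each component of the boundary;
\item the numbers $\dim H^i(Y,f^*L)$, for all $i$ and all $f:Y\to X$ with $Y$ smooth and projective.
\end{enumerate}

\begin{theorem}\label{thmC}
Let $L\in\cB$, regarded as a $\Qb_\ell$-local system.

\noindent (i) If $d(L)=1$, then $L$ has a bounded spreading.

\noindent (ii) In general, there are finitely many spreadings $\cL_1,\dots,\cL_h$ of $L$ on one model $\cX\to S$, and a number field $F$, with the following property. For every closed point $s$ whose residue field is a prime field, at least one $\cL_i$ has all its Frobenius polynomials on $\cX_s$ in $F[T]$. In particular, some spreading of $L$ is bounded over a set of closed points of $S$ of positive upper density.
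\end{theorem}

Totally degenerate monodromy is the case of a single Jordan block in (2). Part (i) applies as well when some local monodromy is a pseudo-reflection, and to many local systems on projective varieties. For instance, it covers the standard representation of every non-uniform lattice in $\mathrm{SU}(n,1)$, $n\geq2$, and of every uniform one whose ball quotient contains a totally geodesic divisor, whether arithmetic or not (Corollary \ref{ball}). We do \emph{not} solve the boundedness problem when $d(L)>1$. In that case (ii) is the best we can prove, and Question \ref{question} isolates what is missing.

Our last result concerns flat connections. Let $X$ be projective, with a model over a number field $k$. Let $\cD$ be the set of algebraic flat connections on $X_{\Qb}$ that correspond to the members of $\cB$. The group $G_k$ acts on $\cD$ by conjugating the differential equations. We take $k$ so large that $X(k)\neq\emptyset$ and that, for one prime $\ell_0$, the outer action of $G_k$ on the \'etale fundamental group fixes the $\ell_0$-adic members of $\cB$.

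\begin{theorem}\label{thmD}
For every finite place $v$ of $k$, the sets $\cB$ and $\cD$ are isomorphic as $G_{k_v}$-sets. Consequently they have the same permutation character as $G_k$-sets, and the fields of moduli of the members of $\cD$ generate $kE$.
\end{theorem}

Theorems \ref{thmB} and \ref{thmD} rest on the same observation. There is no evident Galois equivariant map between the sets in question. At each prime, however, they are connected through $\ell$-adic local systems, and the decomposition group acts on these because its action on $\Qb_\ell$ is continuous. The Chebotarev theorem then assembles the local comparisons.

The counting argument which makes these comparisons bijective is due to Esnault and Groechenig \cite{EG1}. They also relate rigid connections to $p$-adic local systems for large $p$, cf.~\cite{EG2}. We use instead a theorem of Petrov \cite{Pe}, which is valid for all $p$. The closest earlier work is \cite{KL}. It contains further boundedness results, and our use of the boundary in Theorem \ref{thmC} extends the case treated there. What is new in Theorem \ref{thmB}, to our knowledge, is the identification of the field. For the canonical local systems on adjoint Shimura varieties of higher rank, a stronger compatibility was obtained by Klevdal and Patrikis \cite{KP} from superrigidity.

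The paper is arranged as follows. Section \ref{sec:rigid} introduces the set $\cB$ and its reductions. In section \ref{sec:systems} we define $\cC_s$ and prove Theorems \ref{thmA} and \ref{thmB}. Sections \ref{sec:twist} and \ref{sec:hecke} contain the two parts of Theorem \ref{thmC}, and section \ref{sec:dR} treats flat connections.

\medskip
\noindent{\bf Notation.} We write $\Qb\subset\C$ for the field of algebraic numbers, and $G_K$ for the absolute Galois group of a field $K$. An embedding $\iota:\Qb\to\Qb_\ell$ identifies $G_{\Q_\ell}$ with a decomposition group in $G_\Q$. The geometric Frobenius at a closed point $y$ is $\Fr_y$, and its residue field is $\kappa(y)$. By $\End^0$ we mean endomorphisms of trace zero. The \emph{splitting field} of a finite Galois set is the fixed field of the kernel of the action.

\section{Rigid local systems}\label{sec:rigid}

Let $j:X\to\bar X$ be a smooth projective compactification whose boundary $D=\bigcup D_i$ has strict normal crossings. Let $\pi=\pi_1(X(\C),x)$, and let $T_i\in\pi$ be a loop around $D_i$.

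\begin{definition}\label{defB}
For an algebraically closed field $\Lambda$ of characteristic zero, $\cB(\Lambda)$ is the set of isomorphism classes of irreducible representations $\rho:\pi\to\GL_r(\Lambda)$ such that
\begin{enumerate}
\item[(a)] $(\det\rho)^N=1$;
\item[(b)] the eigenvalues of each $\rho(T_i)$ are $N$-th roots of unity;
\item[(c)] $H^1(\bar X,j_{!*}\End^0\rho)=0$.
\end{enumerate}
We put $\cB=\cB(\Qb)$.
\end{definition}

The group in (c) is the kernel of $H^1(X,\End^0\rho)\to\bigoplus_iH^1(\langle T_i\rangle,\End^0\rho)$. Condition (c) makes $\rho$ an isolated point of the moduli space of irreducible representations with given determinant and given conjugacy classes of the $\rho(T_i)$, cf.~\cite{EG1}, \S2. There are finitely many such moduli spaces, each of finite type over $\Qb$. Hence $\cB$ is finite, and any embedding $\Qb\to\Lambda$ induces a bijection $\cB\to\cB(\Lambda)$. An irreducible representation is determined by its character, so $E$ is the splitting field of $\cB$.

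By \cite{EG1}, Theorem 1.1, every member of $\cB$ can be realized over the ring of algebraic integers. The members of $\cB(\Qb_\ell)$ are therefore lisse $\ell$-adic sheaves on $X$.

\begin{definition}
A \emph{model} of $X$ consists of a finitely generated subring $A\subset\C$, smooth over $\Z$, and of an extension of $(\bar X,D,x)$ to $S=\operatorname{Spec}A$. We require $\bar\cX\to S$ to be smooth and projective, the boundary to be a relative strict normal crossings divisor, and $x$ to be a section of the complement $\cX$. We also require, for one prime $\ell_0$, that every prime dividing the profinite order of the closure of the image of a member of $\cB(\Qb_{\ell_0})$ be invertible in $A$, as well as $\ell_0rN$.
\end{definition}

The last requirement excludes finitely many primes, since these closures have open pro-$\ell_0$ subgroups. To \emph{enlarge} a model is to replace $A$ by a larger subring of $\C$ of the same kind. This includes passing to an affine open subset, or to a connected finite \'etale covering, of $S$.

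Let $s$ be a closed point of $S$, of residue characteristic $p$. By \cite{SGA1}, XIII, there is a surjective specialization homomorphism
\[
\spe:\hat\pi\longrightarrow\pi_1^{\rm tame}(\cX_{\bar s}).
\]
It is an isomorphism on prime-to-$p$ quotients, and it sends $T_i$ to a generator of a tame inertia group. Let $\ell\neq p$. For a tame lisse $\Qb_\ell$-sheaf $\cF$ on $\cX_{\bar s}$, each of the conditions (a)--(c) holds for $\cF$ if and only if it holds for $\spe^*\cF$. For (c) this is the local acyclicity of tame sheaves, cf.~\cite{EG1}, \S3.

Let $\cB_\ell(s)$ be the set of isomorphism classes of irreducible tame lisse $\Qb_\ell$-sheaves of rank $r$ on $\cX_{\bar s}$ which satisfy (a)--(c). We obtain an injection
\begin{equation}\label{sp}
\spe^*:\cB_\ell(s)\longrightarrow\cB(\Qb_\ell).
\end{equation}
It is bijective for $\ell=\ell_0$, because then all members of the target factor through the prime-to-$p$ quotient of $\hat\pi$.

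We will pass from local to global statements by a classical lemma.

\begin{lemma}\label{cheb}
Let $k$ be a number field, and let $M$ and $M'$ be finite continuous $G_k$-sets which are isomorphic as $G_{k_v}$-sets for almost all $v$. Then they have the same permutation character, the same splitting field, and the same number of orbits.
\end{lemma}

\begin{proof}
Both actions factor through one finite quotient of $G_k$. By the Chebotarev theorem, each element of this quotient lies in a decomposition group at one of the given places. Hence it has equally many fixed points in $M$ and in $M'$. The permutation character determines the kernel and the number of orbits.
\end{proof}

\section{Compatible systems}\label{sec:systems}

Let $Y$ be a smooth geometrically connected variety over a finite field $\kappa$ of characteristic $p$. For a closed point $y$, put $\deg y=[\kappa(y):\kappa]$.

\begin{definition}
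A \emph{system} on $Y$ is a family $P=(P_y)$ of monic polynomials in $\Qb[T]$, indexed by the closed points of $Y$. For $\iota:\Qb\to\Qb_\ell$ with $\ell\neq p$, an \emph{$\iota$-realization} of $P$ is a semisimple lisse $\Qb_\ell$-sheaf on which $\Fr_y$ has characteristic polynomial $\iota P_y$ for all $y$. For $c\in\Qb^\times$, the \emph{twist} $P^{(c)}$ is obtained by multiplying the roots of $P_y$ by $c^{\deg y}$.
\end{definition}

A realization is unique up to isomorphism. The group $G_\Q$ acts on systems through their coefficients, and an $\iota$-realization of $\sigma P$ is an $\iota\sigma$-realization of $P$. We use the following results.

\begin{theorem}[Lafforgue \cite{La}, Deligne \cite{De3}, Drinfeld \cite{Dr}]\label{comp}
Let $\cF$ be an irreducible lisse $\Qb_\ell$-sheaf on $Y$ whose determinant has finite order, and let $\iota:\Qb\to\Qb_\ell$. Then $\cF$ is the $\iota$-realization of a system $P$ with coefficients in a number field. All complex absolute values of the roots of the $P_y$ are equal to $1$. For every $\ell'\neq p$ and every $\iota':\Qb\to\Qb_{\ell'}$, the system $P$ has an $\iota'$-realization.
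\end{theorem}

\begin{proposition}[\cite{EG1}, \S3]\label{pres}
Let $Y=\cX_s\otimes\kappa$ for a finite extension $\kappa$ of $\kappa(s)$, and let $\cF$ and $P$ be as in Theorem \ref{comp}. If the restriction of $\cF$ to $\cX_{\bar s}$ lies in $\cB_\ell(s)$, then every $\iota'$-realization of $P$ has determinant of finite order, and its restriction to $\cX_{\bar s}$ lies in $\cB_{\ell'}(s)$.
\end{proposition}

We recall why this holds. The determinant is read off from $P$. Tameness and (b) follow by restriction to curves from \cite{De1}, Th\'eor\`eme 9.8. Finally, the dimensions of $H^0(\End\,\cF)$ and of the group in (c) are the dimensions of the parts of weight $0$, resp. $1$, of the cohomology of $\End\,\cF$, resp. $\End^0\cF$. These are determined by the $L$-functions.

We call a system as in Proposition \ref{pres} \emph{rigid}. By Schur's lemma, two rigid systems $P$ and $P'$ have geometrically isomorphic $\iota$-realizations if and only if $P'=P^{(c)}$ for some $c$. The number $c$ is then unique, and it is a root of unity.

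Frobenius permutes $\cB_\ell(s)$, which has at most $|\cB|$ elements. Let $\kappa$ be the extension of $\kappa(s)$ of degree $|\cB|!$. For every $\ell\neq p$, each member of $\cB_\ell(s)$ then comes from a Weil sheaf on $\cX_s\otimes\kappa$. After a constant twist, this is a lisse sheaf with determinant of finite order (\cite{De2}, 1.3.4 and 1.3.14).

\begin{definition}
We let $\cC_s$ be the set of rigid systems on $\cX_s\otimes\kappa$, modulo twists by roots of unity.
\end{definition}

By what precedes, realization followed by restriction to $\cX_{\bar s}$ is a bijection
\begin{equation}\label{real}
c_\iota:\cC_s\overset{\sim}{\longrightarrow}\cB_\ell(s)
\end{equation}
for every $\ell\neq p$ and every $\iota$. The group $G_\Q$ acts continuously on $\cC_s$. A rigid system on $\cX_s$ itself defines an element of $\cC_s$ by extension of scalars.

\begin{proof}[Proof of Theorem \ref{thmB}]
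By \eqref{real}, the cardinality of $\cB_\ell(s)$ does not depend on $\ell$. For $\ell=\ell_0$ it is $|\cB|$. Hence \eqref{sp} is bijective for all $\ell\neq p$. Fix $\iota:\Qb\to\Qb_\ell$, and consider the bijections
\[
\cC_s\overset{c_\iota}{\longrightarrow}\cB_\ell(s)\overset{\spe^*}{\longrightarrow}\cB(\Qb_\ell)\overset{\iota}{\longleftarrow}\cB .
\]
Let $\tau\in G_{\Q_\ell}$, and let $\sigma\in G_\Q$ be defined by $\tau\iota=\iota\sigma$. Since $\tau$ is continuous, applying it to matrix entries takes continuous $\ell$-adic representations to continuous ones. So $\tau$ acts on the two middle sets, and $\spe^*$ commutes with this action.

If $R$ is the $\iota$-realization of $P$, then $\tau R$ has Frobenius polynomials $\tau\iota P_y=\iota\sigma P_y$. Thus $c_\iota(\sigma P)=\tau\,c_\iota(P)$. In the same way $\iota(\sigma\rho)=\tau(\iota\rho)$ for $\rho\in\cB$. This proves the first assertion. The others follow from Lemma \ref{cheb}.
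\end{proof}

\begin{corollary}\label{h90}
Let $P$ be a rigid system on $\cX_s$, and let $F_P$ be the fixed field of the stabilizer of its class in $\cC_s$.

\noindent (i) We have $F_P\subset E$.

\noindent (ii) There is $b\in\Qb^\times$ such that $\sigma P=P^{(\sigma b/b)}$ for all $\sigma\in G_{F_P}$.

\noindent (iii) The twist $P^{(1/b)}$ has coefficients in $F_P$, and the field generated by the coefficients of any twist of $P$ contains $F_P$.
\end{corollary}

\begin{proof}
Part (i) holds because $E$ is the splitting field of $\cC_s$. For $\sigma\in G_{F_P}$, the realizations of $\sigma P$ and $P$ are geometrically isomorphic. So $\sigma P=P^{(\varepsilon(\sigma))}$ for a unique $\varepsilon(\sigma)$. By uniqueness, $\varepsilon$ is a continuous $1$-cocycle with values in $\Qb^\times$. Hilbert's Theorem 90 gives (ii). It follows that $P^{(1/b)}$ is fixed by $G_{F_P}$. Conversely, an element of $G_\Q$ which fixes a twist of $P$ fixes the class of $P$.
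\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $N=1$. The hypothesis says that $\cB\simeq G_\Q/G_F$. By Lemma \ref{cheb}, the set $\cC_s$ is also a single orbit, and by Corollary \ref{h90} it is $G_\Q/G_{F_s}$. Equality of the permutation characters means that $\zeta_{F_s}=\zeta_F$. Fields with the same zeta function have the same degree and the same Galois closure, and they are isomorphic if their degree is at most $6$, cf.~\cite{Per}.
\end{proof}

\begin{remark}\label{CM}
Every complex conjugation in $G_\Q$ inverts the roots of the $P_y$. So all complex conjugations act in the same way on $\cC_s$, and $E$ is totally real or CM. For projective $X$ this also follows from Hodge theory \cite{Si1}.
\end{remark}

\section{The twisting constants}\label{sec:twist}

In this section and the next, we fix an embedding $\Qb\subset\Qb_\ell$ and $L\in\cB(\Qb_\ell)$. After enlarging the model, $L$ extends to a lisse sheaf $\cL$ on $\cX$, cf.~\cite{Si1}, Theorem 4, and \cite{KL}.

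We normalize $\cL$ as follows. A continuous $\ell$-adic character of $\pi_1(S)$ has an $r$-th root on an open subgroup. So, after enlarging the model and twisting, $x^*\det\cL$ is trivial. The group $\pi_1(\cX)$ is topologically generated by the images of $\pi$ and of the section $x$. Hence
\begin{equation}\label{detN}
(\det\cL)^{\otimes N}\simeq\Qb_\ell .
\end{equation}
By Abhyankar's lemma, the restriction $\cL_s$ to a closed fiber is tame, and $\spe^*\cL_{\bar s}\simeq L$. Thus $\cL_s$ realizes a rigid system $P_s$. Corollary \ref{h90} gives $b_s\in\Qb^\times$, unique modulo $E^\times$, such that
\begin{equation}\label{bs}
\sigma P_s=P_s^{(\varepsilon_s(\sigma))},\qquad \varepsilon_s(\sigma)=\sigma b_s/b_s,\qquad \sigma\in G_E .
\end{equation}
If $s'$ is a point of an enlarged model, of degree $f$ over $s$, we may take $b_{s'}=b_s^f$. Put
\[
E_1=E(\mu_{4rN}).
\]

\begin{lemma}\label{crit}
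Let $\theta$ be an $\ell$-adic character of $\pi_1(S)$, and let $F\supset E$ be a number field. If $\theta(\Fr_s)\in b_sF^\times$, then the Frobenius polynomials of $\cL\otimes\theta^{-1}$ on $\cX_s$ lie in $F[T]$.
\end{lemma}

\begin{proof}
They form the twist of $P_s^{(1/b_s)}$ by an element of $F^\times$.
\end{proof}

\begin{definition}
An integer $m$ is \emph{admissible} if, after enlarging the model, there are an $\ell$-adic character $\theta$ of $\pi_1(S)$ and a number field $F$ such that $\theta(\Fr_s)\in b_s^mF^\times$ for all closed points $s$.
\end{definition}

The admissible integers form a subgroup of $\Z$. By Lemma \ref{crit}, the local system $L$ has a bounded spreading if $1$ is admissible. So Theorem \ref{thmC} (i) follows from the next proposition.

\begin{proposition}\label{adm}
Each of the integers (1), (2), (3) in the definition of $d(L)$ is admissible.
\end{proposition}

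\begin{proof}
We start with a remark. Let $W$ be a lisse sheaf on $S$. Suppose that, for each $s$, the eigenvalues of $\Fr_s$ on $W$ are algebraic, and that their multiset $\Omega_s$ satisfies
\begin{equation}\label{omega}
\sigma\Omega_s=\varepsilon_s(\sigma)\,\Omega_s,\qquad\sigma\in G_{E_1}.
\end{equation}
Then $\det(\Fr_s\mid W)\,b_s^{-\operatorname{rk}W}$ is fixed by $G_{E_1}$. Hence $\operatorname{rk}W$ is admissible.

\smallskip
a) \emph{Betti numbers.} Enlarge the model so that $f$ extends to $f:\mathcal Y\to\cX$, with $g:\mathcal Y\to S$ smooth and projective. Put $W=R^ig_*f^*\cL$. This sheaf is lisse, with stalk $H^i(\mathcal Y_{\bar s},f^*\cL)$.

By \cite{De2}, 3.3.9, the $i$-th cohomology of $\mathcal Y_{\bar s}$ with coefficients in a realization of $\sigma P_s$ is pure of weight $i$. Its eigenvalues can therefore be read off from the $L$-function of $f^*\sigma P_s$. This is the $\sigma$-conjugate of the $L$-function of $f^*P_s$, so the eigenvalues form the multiset $\sigma\Omega_s$. By \eqref{bs} they also form $\varepsilon_s(\sigma)\Omega_s$. This is \eqref{omega}.

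\smallskip
b) \emph{Jordan blocks.} Choose a smooth affine curve $C$, a point $c\in C$, and a morphism $C\to\bar X$ which sends $C\smallsetminus c$ into $X$ and meets $D$ transversally at $c$, at a point which lies on $D_i$ and on no other component. We may assume that $c$ is the divisor of a function $t$. Enlarge the model so that these data extend over $S$ and $\mu_N\subset A$.

On the covering $u^N=t$, the pullback of $\cL$ has unipotent monodromy along $u=0$. The graded pieces of its monodromy filtration define lisse sheaves on $S$ with an action of $\mu_N$, and their formation commutes with base change (\cite{De2}, 1.7.8). Let $W_{\zeta,j}$ be the part of the $j$-th graded piece on which $T_i$ acts by $\zeta$.

The stalk of $\bigoplus W_{\zeta,j}$ at $s$ has the same semisimplification as the representation of the local Weil group at $c_s$ defined by $\cL_s$. By \cite{De1}, Th\'eor\`eme 9.8, replacing $P_s$ by $\sigma P_s$ replaces this semisimplification by its $\sigma$-conjugate. By \cite{De2}, 1.8.4, the eigenvalues of $\Fr_s$ on $W_{\zeta,j}$ are Weil numbers of weight $j$. An element of $G_{E_1}$ preserves both $\zeta$ and the weight. Hence \eqref{omega} holds for each $W_{\zeta,j}$ separately.

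It remains to note that the number of Jordan blocks of size $j+1$ and eigenvalue $\zeta$ is $\operatorname{rk}W_{\zeta,j}-\operatorname{rk}W_{\zeta,j+2}$.

\smallskip
c) \emph{Scalars.} Let $G\subset G'\subset\GL_r$ be the Zariski closures of the images of $\pi$ and of $\pi_1(\cX)$. The group $G$ is irreducible, hence reductive, and it is normal in $G'$.

We claim that $G'/G$ is finite. For $\xi\in\operatorname{Lie}G'$, the map $g\mapsto g\xi g^{-1}-\xi$ is an algebraic cocycle of $G$ with values in $\operatorname{Lie}G$. It is a coboundary since $G$ is reductive. By Schur's lemma, $\xi$ is the sum of an element of $\operatorname{Lie}G$ and a scalar. The scalar vanishes by \eqref{detN}, which proves the claim. Passing to a finite \'etale covering of $S$, we may thus assume that $G'=G$.

Let $m\geq1$ be such that $(L^{\otimes m})^G\neq0$. Frobenius acts trivially on the geometric coinvariants of $\cL_s^{\otimes m}$, which are non-zero. Up to a Tate twist, these coinvariants are the top cohomology with compact supports. They account for the part of highest weight of the $L$-function. So the eigenvalues on the corresponding coinvariants for $\sigma P_s$ are also equal to $1$. By \eqref{bs} they are equal to $\varepsilon_s(\sigma)^m$, for $\sigma\in G_E$. Hence $b_s^m\in E$, and $m$ is admissible.

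Let $e$ be the greatest common divisor of all such $m$; one of them is $rN$. Since $L^\vee$ is a summand of $L^{\otimes(rN-1)}$, the scalars in $\mu_e$ fix all $G$-invariant tensors in $L$ and $L^\vee$. A reductive group is the fixator of its invariant tensors, so $\mu_e\subset G$. The number of scalars in $G$ is therefore a multiple of the admissible integer $e$.
\end{proof}

\begin{corollary}\label{ball}
Let $\Gamma\subset\mathrm{SU}(n,1)$, $n\geq2$, be a torsion-free lattice whose parabolic elements are unipotent. Let $X$ be its ball quotient, and let $L$ be the standard local system of rank $n+1$. Suppose that $X$ is not compact, or that $X$ is compact and contains an immersed compact totally geodesic divisor. Then $L$ has a bounded spreading.
\end{corollary}

\begin{proof}
We have $H^1(\Gamma,\End^0L)=0$ by \cite{We2} and \cite{GR}, so (c) holds.

If $X$ is not compact, it has a smooth projective toroidal compactification \cite{Mo}. The monodromy around a boundary component is a transvection. It has exactly one Jordan block of size $2$, so $d(L)=1$.

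Now let $Y\to X$ be a compact totally geodesic divisor. Then $L|_Y=L'\oplus\chi$, where $\chi$ has rank one, and $L'$ has rank $n$ and is irreducible on every finite \'etale covering of $Y$. The character $\chi$ is a geometric constituent of the pullback of $\cL_s$ to a reduction of $Y$, so it has finite order (\cite{De2}, 1.3.4). Hence $\dim H^0(Y',L)=1$ for a finite \'etale covering $Y'$ of $Y$, and again $d(L)=1$.
\end{proof}

\section{Hecke characters}\label{sec:hecke}

We keep the notation of the previous section and make no assumption on $d(L)$. By Remark \ref{CM}, the field $E_1$ is CM and Galois over $\Q$. We denote its complex conjugation by $c$, or by a bar.

By \eqref{detN}, the determinant of Frobenius at the rational point $x_s$ is fixed by $G_{E_1}$. So \eqref{bs} shows that $\varepsilon_s^r=1$ on $G_{E_1}$. Hence
\[
a_s=b_s^r\in E_1^\times ,
\]
and the class of $a_s$ modulo $r$-th powers is well defined. We determine its valuations.

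\begin{lemma}\label{val}
There is a finite set $\Sigma$ of finite places of $E_1$ such that, for every closed point $s$ of residue characteristic $p$,

\noindent (i) $v(a_s)\equiv0\bmod r$ for all finite places $v\notin\Sigma$ with $v\nmid p$;

\noindent (ii) $a_s\bar a_s$ is an $r$-th power in $E_1$.
\end{lemma}

\begin{proof}
For each $\rho\in\cB$, choose $\gamma_1,\dots,\gamma_{r^2}\in\pi$ whose images form a basis of $\mathrm M_r(\Qb)$. Then
\[
\Delta_\rho=\det\big(\operatorname{tr}\rho(\gamma_i\gamma_j)\big)\in E^\times .
\]
Let $\Sigma$ be the set of finite places at which some $\Delta_\rho$ is not a unit.

Let $v$ be as in (i), and let $\iota:\Qb\to\Qb_{\ell'}$ induce $v$. Write the $\iota$-realization of $P_s$ as $R:\pi_1(\cX_s)\to\GL_r(O)$, where $O$ is the ring of integers of a finite extension of $\Q_{\ell'}$. Its pullback to $\pi$ is $\iota\rho$ for some $\rho\in\cB$. Since $\iota\Delta_\rho$ is a unit, the images of the $\gamma_i$ form an $O$-basis of $\mathrm M_r(O)$. The same is true after multiplication by $R(\Fr_{x_s})$. So some element of degree one in $\pi_1(\cX_s)$ has unit trace.

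By the Chebotarev theorem, there is then a closed point $y$ with $\deg y\equiv1\bmod r$ such that $\iota t$ is a unit, where $t$ is the sum of the roots of $P_{s,y}$. By Corollary \ref{h90} we have $t\in b_s^{\deg y}E^\times$. Thus
\begin{equation}\label{tr}
t^r\in a_s\,E_1^{\times r},
\end{equation}
and (i) follows.

For (ii), take one such $y$. The number $\bar t$ is the sum of the inverses of the roots of $P_{s,y}$. So $t\bar t$ is fixed by $G_E$, by \eqref{bs}. By \eqref{tr}, the class of $a_s\bar a_s$ is that of $(t\bar t)^r$, which is trivial.
\end{proof}

Enlarge the model so that $A$ contains the ring of integers of $E_1$ and the inverse of its discriminant. Let $s$ be a closed point with $\kappa(s)=\mathbb F_p$. It lies over a prime $\mathfrak p$ of $E_1$ of degree one, so $p$ splits completely in $E_1$. The remaining valuations of $a_s$ are recorded by the function
\begin{equation}\label{ns}
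n_s:\Gal(E_1/\Q)\longrightarrow\Z/r,\qquad n_s(\tau)=v_{\tau\mathfrak p}(a_s).
\end{equation}
By Lemma \ref{val} (ii), it belongs to the finite set $\mathcal N$ of functions $n$ with $n(c\tau)=-n(\tau)$.

\begin{proof}[Proof of Theorem \ref{thmC} (ii)]
Lift each $n\in\mathcal N$ to a $\Z$-valued function $\tilde n$ with $\tilde n(c\tau)=-\tilde n(\tau)$. This is possible because $c\tau\neq\tau$. By \cite{We1}, there is an algebraic Hecke character $\psi_n$ of $E_1$ of infinity type $\tilde n$. Choose a number field $E_2\supset E_1$ which contains the values of all the $\psi_n$. For almost all $\mathfrak p$, we have an equality of fractional ideals of $E_2$,
\begin{equation}\label{ideal}
\big(\psi_n(\mathfrak p)\big)=\prod\nolimits_\tau(\tau\mathfrak p)^{\tilde n(\tau)} .
\end{equation}
Pull back the $\ell$-adic character attached to $\psi_n$ to $S$. After enlarging the model, it is unramified and has an $r$-th root $\theta_n$, for every $n$. We take for the $\cL_i$ the sheaves $\cL\otimes\theta_n^{-1}$.

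Let $\kappa(s)=\mathbb F_p$, and put $n=n_s$. Then
\[
\big(\theta_n(\Fr_s)/b_s\big)^r=\psi_n(\mathfrak p)/a_s\in E_2^\times .
\]
By Lemma \ref{val} (i), \eqref{ns} and \eqref{ideal}, the valuation of this element is divisible by $r$ at every finite place not above $\Sigma$. The classes with this property form a finite subgroup of $E_2^\times/E_2^{\times r}$. Let $F$ be the number field obtained by adjoining their $r$-th roots to $E_2$. Then $\theta_n(\Fr_s)\in b_sF^\times$, and Lemma \ref{crit} applies.

The last assertion follows because the closed points with prime residue field have Dirichlet density one in $S$.
\end{proof}

\begin{question}\label{question}
After enlarging the model, is the function $n_s$ independent of $s$?
\end{question}

By the proof above, a positive answer would give a single spreading which is bounded over all points with prime residue field. Theorem \ref{thmB} does not decide the question, since it gives no relation between the local isomorphisms $\cC_s\simeq\cB$ at different primes.

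\section{Flat connections}\label{sec:dR}

In this section $X$ is projective, and $X$ and $x$ are defined over a number field $k\subset\Qb$.

\begin{definition}
For an algebraically closed field $\Lambda\supset\Qb$, let $\cD(\Lambda)$ be the set of isomorphism classes of irreducible flat connections $V$ of rank $r$ on $X_\Lambda$ such that $(\det V)^{\otimes N}$ is trivial and $H^1_{\dR}(X_\Lambda,\End^0V)=0$. We put $\cD=\cD(\Qb)$.
\end{definition}

By the Riemann--Hilbert correspondence, $\cD(\C)$ has $|\cB|$ elements. It is stable under $\mathrm{Aut}(\C/\Qb)$, so it consists of $\Qb$-points of the moduli space of irreducible connections. It follows that $\cD(\Lambda)=\cD$ for all $\Lambda$.

The outer action of $G_k$ on $\hat\pi$ permutes the finite set $\cB(\Qb_\ell)$, with closed, hence open, stabilizers. It should not be confused with the action on coefficients. As in the introduction, we assume that it is trivial for one prime, which we use as $\ell_0$.

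\begin{lemma}\label{outer}
The outer action of $G_k$ on $\cB(\Qb_\ell)$ is trivial for every $\ell$.
\end{lemma}

\begin{proof}
Take a model over an open subset $S$ of $\operatorname{Spec}O_k[1/\ell]$, and a closed point $s$. The bijections \eqref{sp} are compatible with the outer action of a decomposition group at $s$. So the members of $\cB_{\ell_0}(s)$ are fixed by Frobenius, and every class in $\cC_s$ contains a rigid system on $\cX_s$ itself. By \eqref{real}, the members of $\cB_\ell(s)$ are then fixed by Frobenius. The decomposition groups at the points of $S$ generate $G_k$ topologically, and the lemma follows.
\end{proof}

The next lemma will be used to prove irreducibility.

\begin{lemma}\label{torsion}
Let $V$ be a flat connection of rank $r$ on $X_\C$, not necessarily irreducible, such that $(\det V)^{\otimes N}$ is trivial and $H^1_{\dR}(\End^0V)=0$. Then the determinant of every subconnection of $V$ has finite order.
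\end{lemma}

\begin{proof}
By \cite{We2}, the monodromy of $V$ has an open orbit in the variety of representations of $\pi$ with the same determinant. So there are only finitely many such $V$. Let $Z$ be the finite set of determinants of their Jordan--H\"older factors.

The conditions on $V$ are preserved when $\mathrm{Aut}(\C)$ acts on the monodromy representation, and when $\mathrm{Aut}(\C/\Qb)$ acts on the connection. Hence each element of $Z$ is defined over $\Qb$ both as a character and as a connection. By \cite{Si2}, \S3, a rank one local system with these two properties has finite order. The determinant of a subconnection is a product of elements of $Z$.
\end{proof}

We now recall what we need from $p$-adic Hodge theory. Let $K=k_v$, where $v\mid\ell$, and take $\Qb_\ell=\bar K$. Let $\cF$ be a de Rham local system on $X_K$, with coefficients in a finite Galois extension $\Lambda$ of $\Q_\ell$ such that $K\subset\Lambda\subset\bar K$. It has an associated flat connection $D_{\dR}(\cF)$ on $X_K$, with an action of $\Lambda$. Using the multiplication map $K\otimes_{\Q_\ell}\Lambda\to\bar K$, we put
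\[
V(\cF)=D_{\dR}(\cF)\otimes_{K\otimes_{\Q_\ell}\Lambda}\bar K .
\]
This is a flat connection on $X_{\bar K}$ of the same rank as $\cF$, and $V$ is a tensor functor. There are comparison isomorphisms
\begin{equation}\label{BdR}
H^i(X_{\bar K},\cF)\otimes_\Lambda B_{\dR}\simeq H^i_{\dR}\big(X_{\bar K},V(\cF)\big)\otimes_{\bar K}B_{\dR},
\end{equation}
compatible with tensor products and with restriction to $x$, cf.~\cite{Sch}, Theorem 8.4, and \cite{DLLZ}, Theorem 1.1. Petrov's theorem \cite{Pe} says that every geometrically irreducible $\Qb_\ell$-local system on $X_K$ becomes de Rham after a twist by a character of $G_K$.

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\rho\in\cB(\bar K)$. The point $x$ identifies $\pi_1(X_K)$ with $\hat\pi\rtimes G_K$. By Lemma \ref{outer} and Schur's lemma, the action of $G_K$ on $\rho$ is given by a continuous homomorphism $G_K\to\mathrm{PGL}_r(\bar K)$. By Tate's theorem it lifts to $\GL_r(\bar K)$, cf.~\cite{Pa}. So $\rho$ extends to a local system $\cF$ on $X_K$, and by Petrov's theorem we may take $\cF$ to be de Rham.

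Put $V=V(\cF)$. By \eqref{BdR}, the connection $(\det V)^{\otimes N}$ has a non-zero horizontal section, and $H^1_{\dR}(\End^0V)=0$.

We claim that $V$ is irreducible. Let $W\subset V$ be a subconnection of rank $a>0$. Apply Lemma \ref{torsion}, using an isomorphism $\bar K\simeq\C$ over $\Qb$. For some $m\geq1$, the line bundle $(\bigwedge^aW)^{\otimes m}$ is generated by a horizontal section $w$ of $(\bigwedge^aV)^{\otimes m}$. Identify $V_x\otimes B_{\dR}$ with $\cF_{\bar x}\otimes B_{\dR}$. By \eqref{BdR} for $i=0$, the tensor $w_x$ is fixed by $\pi$. Hence $\pi$ preserves the line $\bigwedge^aW_x\otimes B_{\dR}$, and with it the subspace $W_x\otimes B_{\dR}$. Since $\rho$ is absolutely irreducible, $W=V$. Thus $V\in\cD(\bar K)$.

Let $\cF'$ be obtained in the same way from $\rho'$. By \eqref{BdR}, there is a non-zero morphism $V(\cF)\to V(\cF')$ if and only if $\rho\simeq\rho'$. So $\rho\mapsto V(\cF)$ is a well-defined injection
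\[
\cB(\bar K)\longrightarrow\cD(\bar K).
\]
It is a bijection because the two sets have the same cardinality.

Finally, let $\sigma\in G_K$. The conjugate $\sigma\rho$ extends to $\cF\otimes_{\Lambda,\sigma}\Lambda$. This has the same underlying $\Q_\ell$-local system as $\cF$, so it is de Rham. Since $\sigma$ is the identity on $K$, the definition of $V$ gives
\[
V(\cF\otimes_{\Lambda,\sigma}\Lambda)\simeq V(\cF)\otimes_{\bar K,\sigma}\bar K .
\]
Our bijection is therefore $G_K$-equivariant. The remaining assertions follow from Lemma \ref{cheb}, since the splitting field of $\cB$ over $k$ is $kE$.
\end{proof}

\begin{corollary}
If some finite place of $k$ has only one extension to $kE$, then $\cB\simeq\cD$ as $G_k$-sets. Similarly, if some prime $\ell\neq p$ has only one extension to $E$, then $\cB\simeq\cC_s$ as $G_\Q$-sets. Both hypotheses hold when $E$ is cyclic over $\Q$.
\end{corollary}

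\begin{proof}
In each case, a decomposition group maps onto the Galois group of the common splitting field.
\end{proof}

\begin{remark}
We do not claim that the Riemann--Hilbert bijection $\cB\to\cD$ is itself equivariant. For $r=1$ it is: then $\cB$ and $\cD$ are both equal to $H^1(X_{\Qb},\mu_N)$, and under our hypothesis on $k$ both actions are given by the cyclotomic character.
\end{remark}

\end{document}
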